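\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\NL{\mathrm{NL}}
\def\Pic{\operatorname{Pic}}
\def\disc{\operatorname{disc}}
\def\hgt{\operatorname{ht}}
\def\hP{\operatorname{ht}_{\mathbb{P}}}
\def\GL{\mathrm{GL}}
\def\OO{\mathrm{O}}
\def\epsilon{\varepsilon}

\title[Separation of periods of quartic surfaces]{Polynomial and optimal uniform separation of periods of quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14Q10, 32G20, 11G50, 11J82, 11J91}
\keywords{K3 surfaces, periods, Diophantine approximation, Noether--Lefschetz loci, G-functions}

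\begin{document}

\begin{abstract}
We prove two lower bounds for the nonzero periods of a smooth quartic surface with algebraic coefficients. The first is polynomial in the size of the cycle. It holds for a dense set of quartics of Picard rank one and extends to nonlinear expressions in the periods. The second holds for all quartics, is uniform in the surface, and is optimal up to one absolute constant. Its main ingredient is a proof of the conjecture of Lairez and Sert\"oz on the heights of the Noether--Lefschetz loci.
\end{abstract}

\maketitle

\section{Introduction}

A numerical computation can prove that a period vanishes only if one knows how small a nonzero period can be. We study this question for quartic surfaces.

Let $f\in\Qbar[w,x,y,z]$ define a smooth quartic $X_f\subset\mathbb P^3(\C)$, and let $\omega_f$ be the class of the residue of $\mathrm dx\,\mathrm dy\,\mathrm dz/f(1,x,y,z)$. The periods of $X_f$ are the numbers $\gamma\cdot\omega_f$ with $\gamma\in H^2(X_f,\Z)$. They are the integer combinations $x_1\alpha_1+\dots+x_{21}\alpha_{21}$ of $21$ basic periods. Put $H=\max_i|x_i|$. Lairez and Sert\"oz \cite[Theorem~17]{LS} proved that a nonzero period has modulus larger than $2^{-c^{H^9}}$, where $c$ depends on $f$ and on the basis. On the other hand, if the $\alpha_i$ are linearly independent over $\Q$, the pigeonhole principle gives infinitely many nonzero periods of size $O(H^{-19/2})$. The best that one can hope for is therefore a negative power of $H$.

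Our first result (Theorem~\ref{thm:poly}) is a bound of this kind:
\begin{equation}\label{eq:intro-poly}
\boxed{\ |x_1\alpha_1+\dots+x_{21}\alpha_{21}|\geq c\,H^{-\kappa}\quad\text{for all } x\in\Z^{21}\setminus\{0\}.\ }
\end{equation}
It holds for $f=f_0+\xi g$, where $f_0$ is any quartic of Picard rank $20$, the direction $g$ satisfies an explicit genericity condition, and $\xi$ is a nonzero rational number that is small compared with its height. These quartics have Picard rank one and are dense in the space of all quartics. An example is
\[
f=w^4+x^4+y^4+z^4+\frac{2+i}{N}\,g,
\]
where $g$ has integer coefficients, the pencil has $108$ distinct singular members other than $g$, and $N$ is any large enough integer. The same theorem bounds homogeneous polynomials of bounded degree in the periods. For these surfaces it thus gives the separation of nonlinear expressions asked for in \cite[\S5.1]{LS}.

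Our second result (Theorem~\ref{thm:uniform}) covers every quartic and determines the dependence on $f$. Let $h$ be the hyperplane class and let $\Delta=(\gamma\cdot h)^2-4\gamma\cdot\gamma$, which is $O(H^2)$. Only the case $\Delta>0$ is of interest, see \eqref{eq:HR}. If the coefficients of $f$ generate a field of degree $D$ and have logarithmic height $\hgt(f)$, then
\begin{equation}\label{eq:intro-unif}
\boxed{\ \gamma\cdot\omega_f=0\quad\text{or}\quad|\gamma\cdot\omega_f|\geq\exp\big(-A\,D\,\Delta^{19/2}\,(\hgt(f)+\log2\Delta)\big),\ }
\end{equation}
where $A$ is an absolute constant. This becomes false when $A$ is replaced by a small enough positive constant, even for large $\Delta$ (Theorem~\ref{thm:optimal}). To obtain \eqref{eq:intro-unif} we show that the equation of the Noether--Lefschetz locus of discriminant $\Delta$ has logarithmic height $O(\Delta^{19/2}\log2\Delta)$ (Theorem~\ref{thm:height}). This proves \cite[Conjecture~16]{LS}.

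For a fixed K3 surface with potentially good reduction everywhere, an exponent of order $\Delta^{19/2}\log\Delta$ is implicit in the Diophantine bound of Shankar, Shankar, Tang and Tayou \cite[\S5]{SSTT}. It comes from the modularity of arithmetic special divisors, and Tayou \cite{Tayou} extended the method to bad reduction. What \eqref{eq:intro-unif} adds is the uniformity in $f$ and the optimality. Our height bound does not use arithmetic modularity. It finds many points of small height by means of isogenies, as is done for Hecke correspondences by Kieffer \cite{Kieffer} and by Baldi, Binyamini, Daw and Urbanik \cite[\S5]{BBDU}.

We know of no earlier polynomial bound for a quartic of Picard rank one. Baldi, Binyamini and Urbanik \cite{BBU} prove qualitative results in this direction: in families with large monodromy, many algebraic fibres have no unexpected period relation of bounded degree. The proof of \eqref{eq:intro-poly} uses Siegel's method for G-functions, as developed in \cite{Galochkin,Bombieri,CC,Andre}. The obstacle is that the periods involve, besides values of G-functions, a transcendental constant attached to $f_0$. Eliminating such a constant between two relations is a familiar step \cite[Ch.~X]{Andre}. Here the second relation comes from the complex conjugate pencil.

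We do not prove a polynomial bound for every quartic. In particular, pencils with real coefficients are excluded from \eqref{eq:intro-poly}. We return to this in \S\ref{sec:conclusion}.

\section{Periods and their derivatives}

\subsection{The period map}\label{sec:periodmap}

Let $R_4\simeq\C^{35}$ be the space of quartic forms, with the maximum norm. The smooth quartics form the complement $U_4$ of the zero set of the discriminant $\disc$, a polynomial of degree $108$. The orthogonal complement of $h$ in $H^2(X_f,\Z)$ is isometric to
\[
\Lambda=L_1\oplus L_2\oplus E\oplus E'\oplus\Z\ell .
\]
Here $L_i$ is a hyperbolic plane with standard basis $e_i,e_i'$, the lattices $E$ and $E'$ are negative definite of type $E_8$, and $\ell^2=-4$. The map $\gamma\mapsto v=\gamma-\frac14(\gamma\cdot h)h$ identifies $H^2(X_f,\Z)/\Z h$ with the dual lattice $\Lambda^\vee$. We have $\gamma\cdot\omega_f=v\cdot\omega_f$, and we write
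\[
\Delta(\gamma)=\Delta(v)=(\gamma\cdot h)^2-4\gamma^2=-4v^2 .
\]
By the Hodge--Riemann relations, the quadratic form
\begin{equation}\label{eq:HR}
v\mapsto\frac{\Delta(v)}4+\frac{4\,|v\cdot\omega_f|^2}{\omega_f\cdot\overline\omega_f}
\end{equation}
is positive definite on $\Lambda_\R$. So for fixed $f$ the nonzero periods with $\Delta(v)\leq0$ stay away from zero.

Let $\mathbb D$ be one of the two components of $\{[\omega]\in\mathbb P(\Lambda_\C):\omega^2=0,\ \omega\cdot\overline\omega>0\}$. Let $\Gamma$ be the group of isometries of $\Lambda$ that preserve $\mathbb D$ and act trivially on $\Lambda^\vee/\Lambda$. We use the following classical facts.
\begin{enumerate}[(P1)]
\item The period map $p\colon U_4\to\Gamma\backslash\mathbb D$ is algebraic, its local lifts to $\mathbb D$ are submersions, and its nonempty fibres are the orbits of $\GL_4$, which acts with finite stabilizers. Its image is the complement of the divisors $v^\perp$ with $v\in\Lambda^\vee$ and $\Delta(v)\in\{1,4,8\}$. See \cite[Ch.~6--7]{Huybrechts} and \cite{SD}.
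\item The primitive algebraic de Rham cohomology of the family over $U_4$ is generated, as an $\mathcal O(U_4)$-module, by $\omega_f$ and its derivatives of order at most $2$ with respect to the coefficients of $f$ \cite{Griffiths}.
\item Two primitive vectors of $\Lambda^\vee$ with the same square and the same class modulo $\Lambda$ lie in the same $\Gamma$-orbit (Eichler's criterion, \cite[Proposition~3.3]{GHS}).
\end{enumerate}

We write $\hgt$ for the absolute logarithmic Weil height of a point of affine space, and $\hP$ for the projective height of the coefficient vector of a polynomial. The sum of the moduli of the coefficients is $\|\cdot\|_1$. Up to the end of \S\ref{sec:uniform}, implied constants are absolute unless we say otherwise.

\subsection{A uniform deformation lemma}

As in \cite[\S2.3]{LS}, we want to know that a small period vanishes on a nearby quartic. We need a version with explicit dependence on $f$ and with some freedom in the choice of the direction.

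\begin{lemma}\label{lem:deform}
There is an absolute constant $C$ with the following property. Let $\Xi\geq2$, let $f\in U_4$ satisfy $\|f\|\leq\Xi$ and $|\disc f|\geq\Xi^{-1}$, and let $\gamma\in H^2(X_f,\Z)$ with $\Delta(\gamma)\neq0$. Then the ball of radius $\Xi^{-C}$ about $f$ lies in $U_4$. Moreover, there is a cube of side $1/C$ in $[-1,1]^{35}$ such that, for every $g$ in this cube and every $0<\rho\leq\Xi^{-C}$,
\[
\gamma\cdot\omega_{f+sg}\neq0\ \text{ for all } |s|<\rho\quad\Longrightarrow\quad|\gamma\cdot\omega_f|\geq\Xi^{-C}\rho^4 .
\]
\end{lemma}

\begin{proof}
Put $\phi(f')=\gamma\cdot\omega_{f'}$ for $f'$ near $f$, and let $(\phi_k)$ be the vector of all partial derivatives of $\phi$ of order at most $2$. By (P2), each first derivative of $\phi_k$ is a linear combination of the $\phi_l$ with coefficients in $\mathcal O(U_4)$. The inverse of the cup product is a global section of the tensor square of the de Rham module. So (P2) also gives $\Delta(\gamma)=\sum c_{kl}\phi_k\phi_l$ with $c_{kl}\in\mathcal O(U_4)$.

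These finitely many regular functions do not depend on $f$ or $\gamma$, and each is a polynomial divided by a power of $\disc$. On a ball of radius $\Xi^{-O(1)}$ about $f$ we have $|\disc|\geq(2\Xi)^{-1}$, so they are bounded by $\Xi^{O(1)}$ there. Let $\Phi=\max_k|\phi_k(f)|$. From $|\Delta(\gamma)|\geq1$ we get $\Phi\geq\Xi^{-O(1)}$. Gr\"onwall's inequality gives $|\phi|\leq2\Phi$ on a smaller ball, still of radius $\Xi^{-O(1)}$.

Let $\epsilon=|\phi(f)|$. We may assume that $\epsilon<\Phi/2$, so that $\Phi$ is attained by a derivative of order $1$ or $2$. By the equivalence of norms on polynomials of degree at most $2$, the function
\[
g\mapsto\max\big(|\mathrm d_f\phi(g)|,\ |\mathrm d^2_f\phi(g,g)|\big)
\]
is $\gg\Phi$ at some point of $[-1,1]^{35}$. It is $O(\Phi)$-Lipschitz, so it is $\gg\Phi$ on a cube of side $\gg1$.

Take $g$ in this cube and suppose that $\psi(s)=\phi(f+sg)$ has no zero in $|s|<\rho$. Then $F=\log(2\Phi/\psi)$ has nonnegative real part on this disc, and $L=\operatorname{Re}F(0)=\log(2\Phi/\epsilon)>1$. Carath\'eodory's inequality gives $|F'(0)|\leq2L/\rho$ and $|F''(0)|\leq4L/\rho^2$. Since $\psi'=-F'\psi$ and $\psi''=(F'^2-F'')\psi$, we obtain $\Phi\ll\epsilon L^2\rho^{-2}$. Finally $L^2\ll(\Phi/\epsilon)^{1/2}$, so $\epsilon\gg\Phi\rho^4$.
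\end{proof}

\section{The height of the Noether--Lefschetz locus}

For $\Delta>0$, consider the set of $f\in U_4$ such that $\gamma\cdot\omega_f=0$ for some $\gamma$ with $\Delta(\gamma)=\Delta$. It is empty or a hypersurface defined over $\Q$ \cite[\S3.1]{LS}. Let $\NL_\Delta$ be the squarefree primitive integer polynomial that defines its closure in $R_4$, with $\NL_\Delta=1$ in the empty case. The formula of Maulik and Pandharipande \cite{MP} implies, as shown in \cite[\S3.5]{LS}, that
\begin{equation}\label{eq:degree}
\deg\NL_\Delta\ll\Delta^{19/2}.
\end{equation}

\begin{theorem}\label{thm:height}
For every $\Delta>0$ we have $\log\|\NL_\Delta\|_1\ll\Delta^{19/2}\log2\Delta$.
\end{theorem}

We will find, on each component, enough quartics of height $O(\log\Delta)$ to determine its equation.

\subsection{A chart that meets almost all components}\label{sec:chart}

Write $\Lambda=L_1\oplus M$ and identify $M$ with $\Z^{19}$ by a basis. Every point of $\mathbb D$ has a unique representative of the form
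\[
\omega(z)=e_1-\tfrac12z^2e_1'+z,\qquad z\in M_\C ,
\]
and $v\cdot\omega(z)=v\cdot z$ for $v\in M^\vee$. The vector $v_0=e_2-3e_2'$ is primitive in $\Lambda^\vee$ and $\Delta(v_0)=24$. By (P1), some smooth quartic has a period point $z_0$ with $v_0\cdot z_0=0$.

Take an affine subspace of dimension $19$ through this quartic and transversal to its orbit. Move it slightly to an affine subspace $\Sigma$ defined over $\Qbar$. The period map on $\Sigma$ then has a holomorphic local inverse $z\mapsto f_z$ near $z_0$. By (P1) again, the map
\[
\Psi(m,z)=f_z\circ m,\qquad (m,z)\in\GL_4(\C)\times M_\C\subset\C^{35},
\]
is a local biholomorphism at $(1,z_0)$. We fix a small closed ball $\mathcal B$ about $(1,z_0)$ on which $\Psi$ is bi-Lipschitz.

For a primitive $v\in\Lambda^\vee$ with $\Delta(v)>0$, the image of $v^\perp\cap\mathbb D$ in $\Gamma\backslash\mathbb D$ is an irreducible divisor. Let $Z_v\subset R_4$ be the closure of its preimage under $p$. The fibres of $p$ are orbits of a connected group and all have the same dimension, so $Z_v$ is irreducible or empty. Every component of $\{\NL_\Delta=0\}$ is some $Z_v$ with $\Delta(v)\leq\Delta$. By (P3) there are only finitely many $Z_v$ with $\Delta(v)$ bounded.

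\begin{lemma}\label{lem:component}
If $\Delta(v)$ is large enough, then $v$ is $\Gamma$-equivalent to a vector $v'\in M^\vee$ of length $O(\Delta(v)^{1/2})$ such that the hyperplane $\{(m,z):v'\cdot z=0\}$ meets the concentric ball $\frac14\mathcal B$.
\end{lemma}

\begin{proof}
Let $j\ell/4$, with $0\leq j\leq3$, be the class of $v$ modulo $\Lambda$. Then $k=(\Delta(v)-j^2)/8$ is an integer. Put $a=\lfloor\sqrt{k/3}\rfloor$, so that $0\leq k-a(3a-1)\ll a$. The lattice $E$ represents every nonpositive even integer, so there is $y\in E$ with $-y^2/2=k-a(3a-1)$. The vector
\[
v'=ae_2-(3a-1)e_2'+y+j\ell/4
\]
is primitive and has the same square and the same class as $v$. It is equivalent to $v$ by (P3). As $y$ has length $O(\sqrt a)$, the vector $v'/a$ tends to $v_0$ when $\Delta(v)\to\infty$.
\end{proof}

\subsection{Quartics of small height}

\begin{lemma}\label{lem:points}
If $\mathcal B$ is chosen small enough, the following holds. Let $n\geq2$ and let $(m,z)\in\mathcal B$ have coordinates in $\frac1n\Z[i]$. Then $\Psi(m,z)$ has algebraic coefficients and $\hgt\Psi(m,z)\ll\log n$.
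\end{lemma}

\begin{proof}
It is enough to treat $f_z$. We use the Kuga--Satake construction in families \cite[\S6]{Deligne}, \cite{Andre96}. There are a finite \'etale cover $\Sigma'$ of $\Sigma\cap U_4$ and a polarized abelian scheme over $\Sigma'$, both defined over $\Qbar$, whose fibre above $f_z$ is the torus
\[
A_z=C^+(\Lambda_\R)/C^+(\Lambda).
\]
Here $C^+$ is the even Clifford algebra. If $\omega(z)=x+iy$, the complex structure is left multiplication by $J=\pm xy/x^2$. After a further finite cover and an isogeny of fixed degree, we obtain a morphism $\varphi$ from $\Sigma'$ to a moduli space of principally polarized abelian varieties. Since $J$ determines $z$, the morphism $\varphi$ is quasi-finite on a Zariski neighbourhood of a point above $f_{z_0}$. We take $\mathcal B$ so small that all the $f_z$ lift to this neighbourhood.

Let $z\in\frac1n\Z[i]^{19}$. Then $n^2x$ and $n^2y$ lie in $\Lambda$, so $J$ is rational with denominator $O(n^4)$. The lattice $C^+(\Lambda)\cap J\,C^+(\Lambda)$ is stable under $J$, hence a free $\Z[i]$-module, and it has index $n^{O(1)}$ in $C^+(\Lambda)$. So $A_z$ is the image of a fixed power of $\C/\Z[i]$ under an isogeny of degree $n^{O(1)}$.

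In particular, the moduli point is algebraic. An isogeny changes the stable Faltings height by at most half the logarithm of its degree, and the Weil height on the moduli space is bounded linearly in terms of the Faltings height \cite[\S\S3--4]{Faltings}. So the moduli point has height $O(\log n)$.

Finally, under a quasi-finite morphism over $\Qbar$, the preimages of an algebraic point are algebraic, and their heights are bounded linearly in terms of its height. Indeed, the coordinates on the source are algebraic over the function field of the image. This gives the bound on a dense open set, and Noetherian induction gives it everywhere.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $Z=Z_v$ be a component of $\{\NL_\Delta=0\}$, of degree $d$, with $\Delta(v)$ large enough. There is a set $S\subset Z(\Qbar)$ of points of height $O(\log\Delta)$ such that every polynomial of degree $2d$ that vanishes on $S$ vanishes on $Z$.
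\end{lemma}

\begin{proof}
Let $\mathcal H$ be the hyperplane given by Lemma~\ref{lem:component}, let $n=\Delta^{11}$, and put
\[
S=\Psi\big(\mathcal H\cap\mathcal B\cap\tfrac1n\Z[i]^{35}\big)\subset Z.
\]
Lemma~\ref{lem:points} bounds the heights. The hyperplane $\mathcal H$ has an equation with integer coefficients of size $O(\sqrt\Delta)$, so it has a basis of integer vectors of that size. Hence every point of $\mathcal H$ is within $O(\rho)$ of $\mathcal H\cap\frac1n\Z[i]^{35}$, where $\rho=\sqrt\Delta/n$. The real dimension of $\mathcal H$ is $68$, so $S$ contains $\gg\rho^{-68}$ points at mutual distances at least $\rho$.

Suppose that a polynomial $Q$ of degree $2d$ vanishes on $S$ and not on $Z$. Then $W=Z\cap\{Q=0\}$ has pure dimension $33$ and degree at most $2d^2$. Its volume in a fixed ball containing a neighbourhood of $\Psi(\mathcal B)$ is therefore $O(d^2)$. By Lelong's inequality, its volume in a ball of radius $\rho/2$ centred at a point of $S$ is $\gg\rho^{66}$. With \eqref{eq:degree}, this gives
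\[
\Delta^{21}=\rho^{-2}\ll d^2\ll\Delta^{19},
\]
which is false for large $\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:height}}

Let $Z$ and $S$ be as in Lemma~\ref{lem:interp}, and let $P$ be an irreducible equation of $Z$ over $\Qbar$. Write $V_k$ for the space of forms of degree $k$ on $R_4$, with its monomial basis. The subspace $I=PV_d$ of $V_{2d}$ is the common kernel of the evaluations at the points of $S$. We estimate its height, that is, the height of its Pl\"ucker vector with Euclidean norms at the infinite places.

A subspace and its annihilator have the same height \cite[\S2.8]{BG}. The annihilator of $I$ has a basis of at most $\dim V_{2d}$ evaluations, each of height $O(d\log\Delta)$. By Hadamard's inequality, the height of $I$ is $O(\dim V_{2d}\cdot d\log\Delta)$.

For a lower bound, use the basis of $I$ obtained by multiplying the monomials by $P$. At a finite place, multiplication by $P$ scales the Gauss norm exactly by $|P|$. At an infinite place, Gelfond's inequality \cite[\S1.6]{BG} gives $\|PQ\|\geq e^{-O(d)}\|P\|\,\|Q\|$ for all $Q\in V_d$. Taking exterior powers, we see that the height of $I$ is at least $\dim V_d\cdot(\hP(P)-O(d))$. Since $\dim V_{2d}\leq2^{34}\dim V_d$, we conclude that
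\[
\hP(P)\ll d\log\Delta .
\]

The components not covered by Lemma~\ref{lem:interp} belong to a fixed finite list. The height of a product of forms exceeds the sum of their heights by at most a constant times the total degree. So $\hP(\NL_\Delta)\ll\deg\NL_\Delta\cdot\log2\Delta$. As $\NL_\Delta$ has coprime integer coefficients, the theorem follows from \eqref{eq:degree}.\qed

\subsection{A lower bound for the degree}

The next lemma will be used to show that the separation bound is optimal. One could extract it from \cite{MP}, but a direct count is short.

\begin{lemma}\label{lem:deglower}
If $\Delta\equiv1\bmod8$ is a large prime, then $\NL_\Delta$ is irreducible and $\deg\NL_\Delta\gg\Delta^{19/2}$.
\end{lemma}

\begin{proof}
Every $v\in\Lambda^\vee$ with $\Delta(v)=\Delta$ is primitive and has class $\pm\ell/4$. By (P3) there is only one component.

Write $\Lambda=\Lambda_1\oplus E$, where $\Lambda_1$ has rank $13$. Fix a small $\epsilon>0$ and put $t=\sqrt{\Delta/24}$. There are $\gg\Delta^{13/2}$ vectors $v_1\in\ell/4+\Lambda_1$ within distance $\epsilon^3t$ of $(1-\epsilon^2)tv_0$. For each of them, $\Delta/4+v_1^2$ is an even integer $2k$ with $k\asymp\epsilon^2\Delta$. The number of $y\in E$ with $y^2=-2k$ is $240\sigma_3(k)\geq k^3$. We obtain $\gg\Delta^{19/2}$ pairwise nonproportional vectors $v=v_1+y$ with $\Delta(v)=\Delta$ and $v/t=v_0+O(\epsilon)$.

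Fix a small disc in a line through $f_{z_0}$ on which $v_0\cdot\omega_f$ vanishes only at the centre. If $\epsilon$ is small enough, Rouch\'e's theorem shows that each $v\cdot\omega_f$ vanishes somewhere on every nearby disc. A general nearby line is not contained in $\{\NL_\Delta=0\}$, and on it different vectors $v$ give different zeros.
\end{proof}

\section{Uniform separation bound}\label{sec:uniform}

For $f\in U_4$ with algebraic coefficients, let $D_f$ be the degree of the field that they generate, and put
\[
\mathcal E(f,\Delta)=D_f\,\Delta^{19/2}\,\big(\hgt(f)+\log2\Delta\big).
\]

\begin{theorem}\label{thm:uniform}
There is an absolute constant $A$ with the following property. Let $f\in U_4$ have algebraic coefficients, and let $\gamma\in H^2(X_f,\Z)$ satisfy $\Delta(\gamma)>0$ and $\gamma\cdot\omega_f\neq0$. Then
\[
|\gamma\cdot\omega_f|\geq\exp\big(-A\,\mathcal E(f,\Delta(\gamma))\big).
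\]
\end{theorem}

\begin{theorem}\label{thm:optimal}
There is an absolute constant $A'>0$ with the following property. For every large prime $\Delta\equiv1\bmod8$, there are infinitely many $f\in U_4$ with algebraic coefficients that carry a class $\gamma$ with $\Delta(\gamma)=\Delta$ and
\[
0<|\gamma\cdot\omega_f|\leq\exp\big(-A'\,\mathcal E(f,\Delta)\big).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:uniform}}

Put $\Delta=\Delta(\gamma)$. By Liouville's inequality, Lemma~\ref{lem:deform} applies with $\log\Xi\ll D_f(\hgt(f)+1)$. For some integer $n\ll1+\deg\NL_\Delta$, the cube in that lemma contains a grid in $\frac1n\Z^{35}$ with more than $\deg\NL_\Delta$ points on each side. Choose $g$ in this grid with $\NL_\Delta(g)\neq0$.

The polynomial $Q(s)=\NL_\Delta(f+sg)$ is nonzero, because its leading coefficient is $\NL_\Delta(g)$. By \eqref{eq:degree} and Theorem~\ref{thm:height},
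\[
\hP(Q)\leq\log\|\NL_\Delta\|_1+\deg\NL_\Delta\cdot(\hgt(f)+\log2n)\ll\mathcal E(f,\Delta)/D_f .
\]
The ratio of two nonzero coefficients of $Q$ has modulus at most $e^{D_f\hP(Q)}$. So every nonzero root of $Q$ has modulus at least $\frac12e^{-D_f\hP(Q)}$.

A zero of $s\mapsto\gamma\cdot\omega_{f+sg}$ is a root of $Q$, and it is nonzero by hypothesis. We may therefore apply Lemma~\ref{lem:deform} with $\rho=\min(\Xi^{-C},\frac12e^{-D_f\hP(Q)})$, and this gives the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:optimal}}

Let $d=\deg\NL_\Delta$. By Lemma~\ref{lem:deglower} and Hilbert's irreducibility theorem, there are $f_1,f_2\in\Z^{35}$ such that $\NL_\Delta(f_1+sf_2)$ has degree $d$, is irreducible over $\Q$, and is prime to $\disc(f_1+sf_2)$. Let $\xi\in\C$ be one of its roots. For some $\gamma$ with $\Delta(\gamma)=\Delta$, the function $s\mapsto\gamma\cdot\omega_{f_1+sf_2}$ has an isolated zero at $\xi$. We approximate $\xi$ by numbers of degree less than $d$. In this proof, implied constants may depend on $\Delta,f_1,f_2$.

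Let $T$ be large. Dirichlet's unit theorem gives a unit $u$ of $\Q(\xi)$ whose modulus is $\asymp T$ at every infinite place other than the given one. Then $|u|\ll T^{-(d-2)/2}$. For $0\leq j<d$ write $u\xi^j=P_j(\xi)$, with $P_j\in\Q[s]$ of degree less than $d$. The $P_j$ have bounded denominators and coefficients of size $O(T)$. Lagrange interpolation gives
\[
P_j'(\xi)=\sum_\sigma c_\sigma\,\sigma(u)\,\sigma(\xi)^j,
\]
where $\sigma$ runs over the embeddings of $\Q(\xi)$, the $c_\sigma$ depend only on $\xi$, and $c_\sigma\neq0$ when $\sigma(\xi)\neq\xi$. Inverting the Vandermonde matrix, we find $j$ with $|P_j'(\xi)|\gg T$. So $P_j$ has a root $s$ with
\[
0<|s-\xi|\leq d\,|P_j(\xi)/P_j'(\xi)|\ll T^{-d/2}.
\]

The Mahler measure of $s$ is $O(T)$. For $f=f_1+sf_2$ we thus have
\[
D_f(\hgt(f)+\log2\Delta)\leq\log T+O(1)\quad\text{and}\quad0<|\gamma\cdot\omega_f|\ll T^{-d/2}.
\]
For large $T$ this gives $\log|\gamma\cdot\omega_f|\leq-\frac d3D_f(\hgt(f)+\log2\Delta)$. Letting $T\to\infty$ produces infinitely many $f$, and the lower bound for $d$ in Lemma~\ref{lem:deglower} concludes the proof.\qed

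\section{Polynomial separation bound}\label{sec:poly}

Fix $f_0\in U_4$ with algebraic coefficients and Picard rank $20$. We call a form $g\in R_4$ with algebraic coefficients \emph{admissible} if the polynomial
\[
\delta(s)=\disc(f_0+sg)
\]
has $108$ distinct roots and the set of its roots is not stable under complex conjugation. The first condition holds for general $g$. Multiplying $g$ by a scalar rotates and rescales the roots, so the second can then be arranged. For instance, if the roots are stable under conjugation for $g$, they are not for $(2+i)g$, because $(2+i)/(2-i)$ is not a root of unity.

We fix an admissible $g$ and a basis of $\Lambda^\vee$. The basis gives coordinates on $\Lambda_\C$, and the coordinates of $\omega_f$ are the basic periods $\alpha_1,\dots,\alpha_{21}$. Let $q$ be the intersection form in these coordinates, $\OO$ its complex orthogonal group, and $\mathcal C$ the irreducible cone $\{q=0\}$. The periods always satisfy $q(\alpha_1,\dots,\alpha_{21})=0$.

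\begin{theorem}\label{thm:poly}
Let $e\geq1$ and $0<\eta\leq1$. There are constants $\kappa$ and $b_0$, depending on $f_0,g,e,\eta$, with the following property. Let $\xi=a/b$, where $a$ and $b\geq b_0$ are integers and $0<|\xi|\leq b^{-\eta}$. Then $f=f_0+\xi g$ is smooth, and there is $c>0$ such that
\[
|\Pi(\alpha_1,\dots,\alpha_{21})|\geq c\,\|\Pi\|_1^{-\kappa}
\]
for every homogeneous polynomial $\Pi$ of degree at most $e$, with integer coefficients, that is not divisible by $q$ over $\Q$.
\end{theorem}

\begin{corollary}\label{cor:poly}
For $f$ as in Theorem~\ref{thm:poly}, we have $\Pic(X_f)=\Z h$, and there is $c'>0$ such that $|\gamma\cdot\omega_f|\geq c'\,\Delta(\gamma)^{-\kappa/2}$ whenever $\Delta(\gamma)>0$. As $f_0$ varies, these quartics form a dense subset of $U_4$.
\end{corollary}

\begin{proof}
Apply the theorem to the linear form given by a nonzero $v\in\Lambda^\vee$. This gives \eqref{eq:intro-poly}, and in particular $v\cdot\omega_f\neq0$. If $\Delta(v)>0$ and $|v\cdot\omega_f|\leq1$, then $\|v\|^2\ll_f\Delta(v)$ by \eqref{eq:HR}, and the bound follows. Rational planes are dense among the positive planes of $\Lambda_\R$, so quartics of Picard rank $20$ are dense in $U_4$. They have models over $\Qbar$ \cite{SI}, so those with algebraic coefficients are dense as well. Each of them is a limit of quartics $f_0+g/b$.
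\end{proof}

\subsection{Periods near a quartic of Picard rank 20}

A \emph{G-function} is a power series over a number field that satisfies a linear differential equation with polynomial coefficients, and whose first $n$ coefficients have all their conjugates and a common denominator bounded by $C^n$, for some $C$. G-functions form a ring.

The plane $H^{2,0}(X_{f_0})\oplus H^{0,2}(X_{f_0})$ is defined over $\Q$, and the two summands are its isotropic lines. So the Hodge decomposition of $\Lambda_\C$ at $f_0$ is defined over $\Qbar$. For $t\in\C^*$, let $\tau(t)\in\OO$ act as $t$ on $H^{2,0}$, as $1$ on $H^{1,1}$ and as $t^{-1}$ on $H^{0,2}$.

\begin{lemma}\label{lem:expansion}
There are a real number $\theta\neq0$, a number field $K\subset\C$ and a matrix $Y\in\GL_{21}(K[[s]])$ of G-functions such that:
\begin{enumerate}[(a)]
\item the matrices $Y^{-1}Y'$ and $Y^{\mathsf T}qY$ have entries in $K[s,1/\delta]$;
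\item the first column $y$ of $Y$ satisfies $\omega_{f_0+sg}=2\pi i\,\tau(\theta)\,y(s)$ for $s$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Shioda and Inose \cite{SI}, there is a dominant rational map from $X_{f_0}$ to the Kummer surface of a product of two isogenous elliptic curves with complex multiplication, and it can be taken over $\Qbar$. These curves are isogenous to a curve defined over $\Qbar\cap\R$. If $\varpi$ is a nonzero real period of the latter, then all periods of $X_{f_0}$ lie in $\Qbar\varpi^2$. Put $\theta=\varpi^2/\pi$, so that $\omega_{f_0}=2\pi i\,\theta u$ with $u\in\Lambda_{\Qbar}$.

Let $H_{\mathrm{dR}}\subset\Lambda_\C$ be the primitive algebraic de Rham cohomology of $X_{f_0}$ over $\Qbar$. It contains $2\pi i$ times every divisor class orthogonal to $h$, and the intersection form on it takes values in $(2\pi i)^2\Qbar$. The orthogonal complement of these classes in $H_{\mathrm{dR}}$ is a plane. One of its isotropic lines is spanned by $2\pi i\,\theta u$, so the other is spanned by $2\pi i\,\theta^{-1}\overline u$. Hence
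\begin{equation}\label{eq:dR}
H_{\mathrm{dR}}=2\pi i\,\tau(\theta)\,\Lambda_{\Qbar}.
\end{equation}

The primitive de Rham cohomology of the pencil is a free module over the principal ring $\Qbar[s,1/\delta]$. Since $\omega_{f_0+sg}$ vanishes nowhere, it is the first vector of a basis. Let $W(s)$ be the matrix whose columns are the classes in $\Lambda_\C$ of the vectors of this basis, and put $Y=(2\pi i)^{-1}\tau(\theta)^{-1}W$. Then (b) holds. Property (a) holds for some $K$, because the Gauss--Manin connection and the cup product are algebraic. By \eqref{eq:dR}, $Y(0)$ has algebraic entries, so $Y$ has entries in $K[[s]]$ after enlarging $K$. Finally, power series solutions over $\Qbar$ of Gauss--Manin systems are G-functions \cite[Ch.~V, Appendix]{Andre}.
\end{proof}

We enlarge $K$ so that it is stable under complex conjugation and $\tau$ is defined over it. A star denotes complex conjugation of the coefficients of a polynomial or of a series. Thus $y^*(\xi)=\overline{y(\xi)}$ for small real $\xi$.

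\subsection{Independence from the conjugate pencil}

Analytic continuation along a loop that avoids the roots of $\delta\delta^*$ replaces $(Y,Y^*)$ by $(m_1Y,m_2Y^*)$, with $(m_1,m_2)\in\OO\times\OO$.

\begin{lemma}\label{lem:monodromy}
These pairs form a Zariski dense subgroup of $\OO\times\OO$.
\end{lemma}

\begin{proof}
The pencil meets the discriminant transversally. So its local monodromies are reflections, and by Zariski's theorem \cite[Theorem~3.22]{Voisin} they generate the monodromy group of the universal family. That group has finite index in the isometry group of $\Lambda$ \cite{Beauville}. Since it contains a reflection, it is Zariski dense in $\OO$. Hence the Zariski closure $G$ of our subgroup projects onto both factors.

By admissibility, some root of $\delta$ is not a root of $\delta^*$. A loop around it gives an element $(r,1)\in G$ with $r$ a reflection. The subgroup $\{m:(m,1)\in G\}$ is normal in $\OO$ and contains $r$. It therefore contains all reflections and equals $\OO$. So $G=\OO\times\OO$.
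\end{proof}

Let $\mathcal F_d$ be the space of functions on $\OO\times\OO$ given by polynomials of degree at most $d$ in the matrix entries, and let $r_d=\dim\mathcal F_d$. For large $d$ this is a nonconstant polynomial in $d$. Let $\mathcal R_d\subset K[[s]]$ be the $K[s]$-module spanned by the monomials of degree at most $d$ in the entries of $Y$ and $Y^*$. It is finitely generated and torsion-free, hence free. From now on $\xi$ is a rational number in a disc about $0$ that contains no root of $\delta\delta^*$.

\begin{lemma}\label{lem:special}
The rank of $\mathcal R_d$ is $r_d$. Let $\Theta$ be a polynomial over $K$ on $\Lambda_\C\times\Lambda_\C$, of degree at most $l\leq d$, that does not vanish identically on $\mathcal C\times\mathcal C$. Then multiplication by $\Theta(y,y^*)$ induces an injection
\[
\mathcal R_{d-l}/(s-\xi)\mathcal R_{d-l}\to\mathcal R_d/(s-\xi)\mathcal R_d .
\]
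\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expansion}(a), the matrices $Y^{\mathsf T}qY$ and $Y^{*\mathsf T}qY^*$ have entries in $K(s)$. Over an algebraic closure of $K(s)$, a linear change of variables turns these quadratic equations for $(Y,Y^*)$ into the usual equations of $\OO\times\OO$, which define a reduced scheme. Hence the rank of $\mathcal R_d$ is at most $r_d$.

For $u\in\mathcal R_d$, the values at $\xi$ of the analytic continuations of $u$ depend polynomially on $(m_1,m_2)$. By Lemma~\ref{lem:monodromy}, they determine an element of $\mathcal F_d$. This defines a map
\[
\big(\mathcal R_d/(s-\xi)\mathcal R_d\big)\otimes_K\C\to\mathcal F_d ,
\]
and these maps are compatible with products. The map is surjective because $Y(\xi)$ and $Y^*(\xi)$ are invertible. So it is bijective, and the rank is $r_d$.

The image of $\Theta(y,y^*)$ is the function $(m_1,m_2)\mapsto\Theta(m_1y(\xi),m_2y^*(\xi))$. The vectors $y(\xi)$ and $y^*(\xi)$ lie in $\mathcal C\setminus\{0\}$, on which the identity component of $\OO$ acts transitively. So this function does not vanish identically on any component of $\OO\times\OO$, and multiplication by it is injective.
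\end{proof}

\subsection{A lower bound for values of G-functions}

This subsection is Siegel's method in the form given to it by Galochkin \cite{Galochkin}. We include the argument because the entries of $Y$ are algebraically dependent. The \emph{size} of a vector or a polynomial over $\mathcal O_K$ is the largest modulus of a conjugate of one of its coefficients.

Fix $d$, put $R=r_d$, and let $u=(u_1,\dots,u_R)$ be a basis of $\mathcal R_d$. The $u_j$ are G-functions, linearly independent over $K(s)$ and hence over $\C(s)$. They satisfy a system $u'=B_1u$ with coefficients in $K[s,1/\delta\delta^*]$. Let $\lambda\in\mathcal O_K[s]$ be a constant multiple of a power of $\delta\delta^*$ such that $\lambda B_1$ has entries in $\mathcal O_K[s]$, and define rational matrices $B_k$ by $u^{(k)}=B_ku$. For a row vector $P\in K[s]^R$, define $P_k\in K[s]^R$ by
\[
P_ku=\frac{\lambda^k}{k!}\,(Pu)^{(k)} .
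\]
We use two classical theorems on such systems.
\begin{enumerate}[(G1)]
\item (Chudnovsky \cite{CC}, \cite[Ch.~VI]{Andre}.) The coefficients of the polynomial matrices $\lambda^kB_k/k!$, for $k\leq n$, have a common denominator $e^{O(n)}$.
\item (Shidlovskii's lemma \cite[Ch.~3]{Shidlovskii}.) Let $0<\beta<1$, let $n$ be large, and suppose that $\xi\lambda(\xi)\neq0$. If $P\neq0$ has degree at most $n$ and $Pu$ vanishes at $0$ to order at least $(R-\beta)n$, then the vectors $P_k(\xi)$ with $k\leq\beta n+O(1)$ span $K^R$.
\end{enumerate}

\begin{lemma}\label{lem:pade}
There is $b_0$, depending on $f_0,g,d,\eta$, with the following property. Let $\xi=a/b$ with $b\geq b_0$ and $0<|\xi|\leq b^{-\eta}$. For all large $n$, the space $K^R$ is spanned by row vectors $w\in\mathcal O_K^R$ of size at most $b^{3n}$ such that $|w\,u(\xi)|\leq b^{3n-\eta(R-1)n}$.
\end{lemma}

\begin{proof}
In this proof, $C$ denotes constants that do not depend on $n$ or $\xi$. We have $\deg P_k\leq\deg P+C_1k$ for some $C_1\geq1$. Put $\beta=1/(4C_1)$. Siegel's lemma gives a nonzero $P\in\mathcal O_K[s]^R$, of degree at most $n$ and size at most $C^n$, such that $Pu$ vanishes at $0$ to order at least $(R-\beta)n$. By (G2), the vectors $P_k(\xi)$ with $k\leq2\beta n$ span $K^R$ when $n$ is large.

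For these $k$, the degree of $P_k$ is at most $2n$. Differentiating $k$ times shows that the conjugates of its coefficients are bounded by $C^n(Cn)^k/k!$, which is $e^{O(n)}$. By Leibniz's rule and (G1), the $P_k$ have a common denominator $\nu\leq C^n$. So $w_k=\nu b^{2n}P_k(\xi)$ is integral and has size at most $C^nb^{2n}$.

The coefficient of $s^j$ in $Pu$ is bounded by $C^{n+j}$, and $(Pu)^{(k)}$ vanishes at $0$ to order at least $(R-1)n$. If $|\xi|$ is less than a suitable constant, it follows that $|w_ku(\xi)|\leq C^nb^{2n}|\xi|^{(R-1)n}$. It remains to take $b_0$ so large that $b_0\geq C$ and that $b_0^{-\eta}$ is less than this constant.
\end{proof}

\begin{proposition}\label{prop:measure}
Let $l\geq1$ and $0<\eta\leq1$. There are $\kappa_1$ and $b_0$ with the following property. For $\xi=a/b$ with $b\geq b_0$ and $0<|\xi|\leq b^{-\eta}$, there is $c>0$ such that
\[
\big|\Theta\big(y(\xi),\overline{y(\xi)}\big)\big|\geq c\,H^{-\kappa_1}
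\]
for every polynomial $\Theta$ over $\mathcal O_K$, of degree at most $l$ and size at most $H$, that does not vanish identically on $\mathcal C\times\mathcal C$.
\end{proposition}

\begin{proof}
Let $k=[K:\Q]$, $R=r_d$ and $R'=r_d-r_{d-l}$. Since $R'/R\to0$ as $d\to\infty$, we can fix $d$ with
\begin{equation}\label{eq:choice}
\eta(R-1)\geq3kR'+1 .
\end{equation}
Take $b_0$ from Lemma~\ref{lem:pade} and fix $\xi$. From now on, constants may depend on $\xi$, but not on $\Theta$ or $n$. Put $\epsilon=|\Theta(y(\xi),y^*(\xi))|$.

Multiply a fixed basis of $\mathcal R_{d-l}$ by $\Theta(y,y^*)$ and express the products in the basis $u$. The coordinates depend linearly on $\Theta$. Set $s=\xi$ and clear a fixed denominator. We obtain $R-R'$ row vectors $w\in\mathcal O_K^R$ of size $O(H)$ with $|w\,u(\xi)|\ll\epsilon$. They are linearly independent by Lemma~\ref{lem:special}. Complete them to a basis of $K^R$ with $R'$ vectors from Lemma~\ref{lem:pade}, and let $\mathfrak d\in\mathcal O_K\setminus\{0\}$ be the determinant of this basis.

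Every conjugate of $\mathfrak d$ is $O(H^Rb^{3R'n})$. Moreover $u(\xi)\neq0$, because $1\in\mathcal R_d$. So Cramer's rule gives
\[
|\mathfrak d|\ll H^Rb^{3R'n}\big(\epsilon+b^{-\eta(R-1)n}\big).
\]
The norm of $\mathfrak d$ has modulus at least $1$. With \eqref{eq:choice}, this shows that for some constant $C$ and all large $n$,
\[
1\leq C\,H^{kR}\big(b^{3kR'n}\epsilon+b^{-n}\big).
\]
Take the least such $n$ with $b^n\geq2CH^{kR}$. Then $b^n\ll H^{kR}$, and we get the claim with $\kappa_1=kR(1+3kR')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

It remains to eliminate $\theta$. Take $b_0$ and $\kappa_1$ from Proposition~\ref{prop:measure} with $l=4e^2$. For $x\in\Lambda_\C$ write
\[
t^e\,\Pi(\tau(t)x)=\sum_{j=0}^{2e}p_j(x)\,t^j .
\]
The $p_j$ are forms over $K$ that depend linearly on $\Pi$. Since $q$ does not divide $\Pi$, they do not all vanish on $\mathcal C$. Let $j_0$ and $j_1$ be the least and the greatest $j$ such that $p_j$ does not vanish identically on $\mathcal C$, and put
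\[
F(t,x)=\sum_{j=j_0}^{j_1}p_j(x)\,t^{j-j_0}.
\]
We have $y(\xi)\in\mathcal C$ and $\Pi$ is homogeneous, so Lemma~\ref{lem:expansion}(b) gives $|F(\theta,y(\xi))|\ll|\Pi(\omega_f)|$. Because $\theta$ is real, conjugation gives a second small value at the same point $\theta$:
\begin{equation}\label{eq:two}
\big|F^*\big(\theta,\overline{y(\xi)}\big)\big|=|F(\theta,y(\xi))|\ll|\Pi(\omega_f)| .
\end{equation}

If $j_0=j_1$, put $\Theta(x,x')=p_{j_0}(x)$. Otherwise let $\Theta(x,x')$ be the resultant of $F(t,x)$ and $F^*(t,x')$, viewed as polynomials of degree $j_1-j_0$ in $t$.

We claim that $\Theta$ does not vanish identically on $\mathcal C\times\mathcal C$. This is clear in the first case. In the second, choose $x'\in\mathcal C$ with $p_{j_0}^*(x')\,p_{j_1}^*(x')\neq0$. The polynomial $F^*(t,x')$ then has full degree and its roots $t_1,t_2,\dots$ are nonzero. Each $\tau(t_i)$ maps $\mathcal C$ onto itself, so $F(t_i,\cdot)$ does not vanish identically on $\mathcal C$. As $\mathcal C$ is irreducible, some $x\in\mathcal C$ satisfies $F(t_i,x)\neq0$ for all $i$. Then $\Theta(x,x')\neq0$, as claimed.

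The degree of $\Theta$ is at most $4e^2$. After multiplication by a fixed integer, $\Theta$ has coefficients in $\mathcal O_K$ and size $O(\|\Pi\|_1^{4e})$. The resultant is a combination of $F$ and $F^*$ whose multipliers are polynomials in $t$ and in the coefficients of $F$ and $F^*$. Evaluating this identity at $t=\theta$ and using \eqref{eq:two}, we get
\[
\big|\Theta\big(y(\xi),\overline{y(\xi)}\big)\big|\ll\|\Pi\|_1^{4e}\,|\Pi(\omega_f)| .
\]
When $j_0=j_1$, this follows from \eqref{eq:two} directly. Proposition~\ref{prop:measure} now gives the theorem with $\kappa=4e(\kappa_1+1)$.\qed

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Numerical certification}

Fix $f$. By Theorem~\ref{thm:uniform}, $O(\Delta^{19/2}\log2\Delta)$ digits of $\gamma\cdot\omega_f$ are enough to decide whether $\gamma\in\Pic(X_f)$. So the complexity bound $\Delta^{O(1)}$, stated conditionally in \cite[\S4.4]{LS}, holds. For the quartics of Corollary~\ref{cor:poly}, $O(\log2\Delta)$ digits are enough. We have not computed numerical values for the constants.

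\subsection{Liouville numbers}

Let $(t_i)$ be positive integers, each a strict divisor of the next, with $t_{i+1}\geq2^{t_i^{20}}$ for large $i$. With Theorem~\ref{thm:uniform}, the argument of \cite[Theorem~19]{LS} shows that $\sum1/t_i$ is not a ratio of two periods of a quartic over $\Qbar$. Indeed, the partial sums would give nonzero periods of size $O(t_i/t_{i+1})$ with $\Delta=O(t_i^2)$. For the quartics of Theorem~\ref{thm:poly}, inequality \eqref{eq:intro-poly} shows that no Liouville number at all is a ratio of two periods.

\subsection{What remains open}

We expect a polynomial bound for every quartic over $\Qbar$. The proof in \S\ref{sec:poly} needs $f$ to be very close to a quartic of Picard rank $20$. It also needs the pencil to be independent of its conjugate, since otherwise \eqref{eq:two} need not give two independent conditions on $\theta$.

For an arbitrary fixed quartic we do not know how to lower the exponent $19/2$ of Theorem~\ref{thm:uniform}. Theorem~\ref{thm:optimal} does not rule this out, because the surfaces in it vary and their fields of definition may have degree of order $\Delta^{19/2}$. It does show that a bound with a smaller exponent cannot remain linear in $D_f$ and $\hgt(f)$.

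\end{document}
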